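\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\title{\bf Infinitely many stable limit cycles and the classification of chaotic Lotka--Volterra food webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coleman asked for a predator-prey system with two ecologically stable cycles. Dai, Zhao and Sang found two in a system of Leslie type and asked for three. We solve the mathematical form of this problem for every food web with self-limited Lotka--Volterra dynamics. A connected web containing a predation link either is a tree of predation links, and then carries no limit cycle, or it carries a system with infinitely many stable limit cycles. We also determine, for any number of species, all connected webs of predation, competition and mutualism that carry a strange attractor. The only exceptions are the three classes covered by Volterra's Lyapunov function, Hirsch's convergence theorem and the Poincar\'e--Bendixson theorem for cyclic feedback. In particular, the one-predator two-prey system and the three-species omnivory system can have strange attractors and infinitely many stable limit cycles. The same holds for the Leslie system with generalized Holling type III response once one competitor of the prey is added. The proofs use no numerical computation.
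\end{abstract}

\section{Introduction and statement of the main results}

This paper concerns the Lotka--Volterra system
\begin{equation}\label{LV}
\dot x_i=x_i\Big(r_i+\sum_{j=1}^n a_{ij}x_j\Big),\qquad i=1,\dots,n,
\end{equation}
in the open orthant $x_1,\dots,x_n>0$. Here $x_i$ is the density of species $i$ and $r_i\in\R$ is its intrinsic growth rate. Every species is self-limited, that is, $a_{ii}<0$.

Two species $i\ne j$ either are not linked, $a_{ij}=a_{ji}=0$, or are joined by a link of one of three kinds:
\begin{itemize}
\item \emph{predation} of $i$ on $j$, if $a_{ij}>0>a_{ji}$;
\item \emph{competition}, if $a_{ij},a_{ji}<0$;
\item \emph{mutualism}, if $a_{ij},a_{ji}>0$.
\end{itemize}
The resulting labelled graph $W$ is called the \emph{web}. A \emph{system on $W$} is any system \eqref{LV} with these signs. All webs are assumed to be connected.

A \emph{stable limit cycle} means a hyperbolic attracting periodic orbit. It survives small changes of both the state and the equations, so it is ecologically stable. A \emph{strange attractor} means a compact invariant set which contains no equilibrium, is not a periodic orbit, attracts a nonempty open set, and is the $\omega$-limit set of one of its orbits with a positive Lyapunov exponent.

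Coleman \cite{Coleman} posed the problem of finding a predator-prey or other interacting system with at least two ecologically stable cycles. Dai, Zhao and Sang \cite{DZS} studied the system of Leslie type
\begin{equation}\label{Leslie}
\dot x=rx\Big(1-\frac xK\Big)-p(x)y,\qquad
\dot y=sy\Big(1-\frac y{hx}\Big),\qquad p(x)=\frac{mx^2}{ax^2+bx+1},
\end{equation}
where $r,K,m,a,s,h>0$ and $b>-2\sqrt a$. They obtained four limit cycles, two of them stable, and closed by asking for a natural predator-prey system with three stable cycles. Their method, degenerate Hopf bifurcation, has also given nine limit cycles for three competing Lotka--Volterra species \cite{LTY}. According to the preprint \cite{OpenAI}, the number of limit cycles of a planar polynomial system is bounded in terms of its degree. One should therefore not expect arbitrarily many cycles from a two-species model such as \eqref{Leslie}. This leads us to ask how the number of stable cycles depends on the web.

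Complicated dynamics in \eqref{LV} has long been seen numerically. Examples with three species are due to Gilpin \cite{Gilpin} for one predator and two competing prey, to Arneodo, Coullet and Tresser \cite{ACT}, and to Tanabe and Namba \cite{TN} for omnivory. See \cite{ST} on the gap between such evidence and proof. The closest rigorous results use more freedom than a fixed web allows. Smale \cite{Smale} chooses the nonlinear interaction terms. Kozlov and Vakulenko \cite{KV} obtain chaos in \eqref{LV} by choosing the number of species and their interactions. Deng and Hines \cite{DH} construct singular Shilnikov orbits in a food chain with saturating responses.

Three classes of webs are known to have simple dynamics:
\begin{itemize}
\item[(I)] \emph{predation trees}: $W$ is a tree and all its links are predation links;
\item[(II)] \emph{balanced webs}: $W$ has no predation link, and each of its cycles has an even number of competition links;
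\item[(III)] \emph{odd rings}: $W$ is a single cycle with no predation link and an odd number of competition links.
\end{itemize}
The first theorem collects these known facts.

\begin{theo}\label{T1}
A system on a web of class (I) or (II) has no stable limit cycle and no strange attractor. A system on a web of class (III) has no strange attractor.
\end{theo}

Our main result says that there is no other obstruction.

\begin{theo}\label{T2}
Let $W$ be a web outside the classes (I)--(III). There is an analytic family of systems on $W$, with one parameter $\mu$, such that
\begin{itemize}
\item[(1)] for $\mu$ in a residual subset of some interval, the system has infinitely many stable limit cycles;
\item[(2)] for $\mu$ in a set of positive Lebesgue measure, the system has a strange attractor.
\end{itemize}
Moreover, for every $N$, a nonempty open set of systems on $W$ has at least $N$ stable limit cycles.
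\end{theo}

The two theorems give the following classification.

\begin{coro}\label{Cor}
A web carries a system with a strange attractor if and only if it lies outside the classes (I)--(III). On a web containing a predation link, the maximal number of stable limit cycles is zero if the web is a predation tree, and is infinite otherwise.
\end{coro}

For three species, Theorem \ref{T2} covers Gilpin's web, omnivory and cyclic predation. It also covers a predator-prey pair with one competitor or mutualist attached to either member. For four species it covers two predators sharing two prey, with no direct competition.

The construction also applies to system \eqref{Leslie}.

\begin{theo}\label{T3}
Fix $r,m,a>0$ and $b>-2\sqrt a$, and let $K$ be sufficiently large. There is a one-parameter family of positive values of $s,h,c_0,c_1,c_2$ for which
\begin{equation}\label{Leslie3}
\left\{
\begin{aligned}
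\dot x&=rx(1-x/K)-p(x)y-c_1xz,\\
\dot y&=sy\big(1-y/(hx)\big),\\
\dot z&=z(c_0-c_2x-z)
\end{aligned}\right.
\end{equation}
satisfies conclusions (1) and (2) of Theorem \ref{T2}.
\end{theo}

One mechanism underlies all cases. An outbreak of one species excites a weakly damped oscillation of two others, and the first species then stays rare for a long time. The size of the next outbreak depends on the phase reached by the oscillation, and this folds the return map. Sine-like return maps of this kind are familiar from the periodically forced bouncing ball \cite{Holmes} and from kicked oscillators \cite{WY}. Here the community itself supplies the forcing.

Section 2 reduces all webs to three core systems and computes their return maps. The theorems are proved in Section 3 and discussed in Section 4. Appendix A proves the singular perturbation lemma used in Section 2.

\section{Some preliminary results}

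\subsection{H\'enon-like families}

We use two published theorems on one-parameter families of surface diffeomorphisms.
\begin{itemize}
\item[(N)] (Newhouse \cite{Newhouse}, Robinson \cite{Robinson}.) Suppose that a saddle fixed point, whose Jacobian has modulus less than one, has a quadratic homoclinic tangency which unfolds with nonzero speed. Then there are infinitely many hyperbolic sinks for all parameters in a residual subset of some interval.
\item[(V)] (Viana \cite{Viana}, on quadratic-like families, extending \cite{BC,MV}.) Suppose that the family is sufficiently close, with its derivatives on a fixed compact set of points and parameters, to $(x,y)\mapsto(1-\mu x^2,0)$. Then it has a strange attractor for a set of values of $\mu$ near $2$ of positive measure.
\end{itemize}
Both theorems are local, so they apply to embeddings of a rectangle. Both require only finitely many derivatives. We fix $l\ge4$ such that $l-1$ derivatives suffice. Closeness of families always includes derivatives in $\mu$. Put
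\[
H_{\mu,c}(x,y)=(\mu-x^2-cy,\ x),\qquad
\widehat H_{\mu,c}(x,y,z)=(H_{\mu,c}(x,y),\ 0).
\]

\begin{lemm}\label{LH}
There are a compact box $\mathcal B$ in $(\mu,x,y)$-space and a number $c_*\in(0,1/100]$ with the following property. Let $F_\mu$ be a family of embeddings which is sufficiently $C^l$-close either to $H_{\mu,0}$ on $\mathcal B$, or to one of the families $\widehat H_{\mu,\pm c_*}$ on $\mathcal B\times[-1,1]$. Then the conclusions of (N) and (V) hold for $F_\mu$.
\end{lemm}

\begin{proof}
Let $x_\mu=(1+\sqrt{1+4\mu})/2$. The point $(-x_\mu,-x_\mu)$ is fixed by $H_{\mu,0}$ and has eigenvalues $2x_\mu$ and $0$. For $\mu$ near $2$, its unstable manifold contains an arc of the parabola $x=\mu-y^2$ around the vertex. Its stable set contains the lines $x=\pm x_\mu$, which are regular preimages of the local stable manifold. Compact pieces of these curves vary continuously, together with their derivatives, under perturbation of the family. The function $\mu-x_\mu$ has a simple zero at $\mu=2$. Hence every nearby family of embeddings satisfies the hypothesis of (N).

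In the coordinates $(x/\mu,\iota y)$, the map $H_{\mu,0}$ becomes $(1-\mu x^2,\iota\mu x)$. Fix $\iota>0$ small and then $\mathcal B$ large, with $\mu$ ranging over $[1,3]$. Then (V) also applies to all families of embeddings in a $C^{l-1}$-neighborhood of $H_{\mu,0}$. Choose $c_*$ so that $H_{\mu,\pm c_*}$ lie in the interior of a neighborhood where both theorems apply.

Now let $c=\pm c_*$. The map $\widehat H_{\mu,c}$ is a diffeomorphism on the plane $z=0$ and has zero derivative in the normal direction. Treat $\mu$ as a variable, and cut off the perturbation and the term $x^2$ outside the region of interest. The graph transform \cite{HPS}, which needs no inverse in the normal direction, gives an invariant surface for every nearby $F_\mu$. This surface attracts exponentially with asymptotic phase, and the restriction of $F_\mu$ to it is $C^{l-1}$-close to $H_{\mu,c}$. Sinks and strange attractors of the restriction are therefore sinks and strange attractors of $F_\mu$.
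\end{proof}

A family of vector fields in $\R^3$ or $\R^4$ will be called \emph{H\'enon-like} if it has a first return map which, in suitable coordinates depending on $\mu$, is as in Lemma \ref{LH}. Such a family satisfies conclusions (1) and (2) of Theorem \ref{T2}. The property involves only a compact set of orbit segments, so it persists under perturbations that are $C^l$-small on a compact set.

\subsection{Model reduction}

Let $\ep,\gamma,k>0$ and $c\ne0$, and write $X=e^{U/\ep}$. The three \emph{core systems} are
\begin{align}
&\dot U=1+Y-X,\qquad \dot Y=-2\gamma Y-Z+kX,\qquad \dot Z=Y;\tag{A}\\
&\dot U=1+Y,\qquad \dot Y=-2\gamma Y-Z-X,\qquad \dot Z=Y+kX;\tag{B}\\
&\dot U=1+Y-e^V,\quad \dot V=-1+X,\quad
 \dot Z=-\gamma Z-Y+ce^V,\quad \dot Y=Z-\gamma Y.\tag{C}
\end{align}

\begin{lemm}\label{LR}
To every web $W$ outside the classes (I)--(III) one can assign a core, with a prescribed sign of $c$ in case (C), so that the following holds. Given an analytic family of systems of that core and a compact set of states and parameters, there are analytic families of systems on $W$ with a locally invariant manifold on which the vector field is arbitrarily $C^l$-close to the given family on that set. The manifold attracts exponentially with asymptotic phase.
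\end{lemm}

\begin{proof}
We first construct a system
\begin{equation}\label{semi}
\dot u_i=\rho_i+\sum_{j=1}^n b_{ij}\varphi_j(u_j),\qquad i=1,\dots,n,
\end{equation}
in which each $\varphi_j(u)$ is either $e^u$ or $u$. Let $\tau>0$ be small. Species $j$ is called a \emph{relay} if its equation is $\tau\dot u_j=u_{j-1}-u_j$. There are four cases.

\textbf{Case} (a): $W$ has both a predation link and a link of another kind. By connectedness, some species $2$ has a non-predation link to a species $1$ and a predation link to a species $3$. Use (A) with $(u_1,u_2,u_3)=(U/\ep,Y,Z)$.

\textbf{Case} (b): $W$ has no predation link. Take a shortest cycle with an odd number of competition links. It has no chord, since a chord would produce a shorter such cycle. As $W$ is not an odd ring, some species outside the cycle is linked to it. Number the cycle $2,3,\dots,\ell$, and the outside species $1$, so that $1$ is linked to $2$. Use (A) as in Case (a), make $4,\dots,\ell$ relays, and replace $-Z$ by $-u_\ell$ in the equation for $Y$.

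\textbf{Case} (c): all links are predation links and $W$ contains a triangle. The products of the coefficients around the triangle in its two directions have opposite signs. Number it so that $a_{31}a_{23}a_{12}<0$. Use (B) with $(u_1,u_2,u_3)=(U/\ep,Y,Z)$.

\textbf{Case} (d): all links are predation links and $W$ contains a cycle of length $\ell\ge4$. Number the cycle $1,\dots,\ell$ so that $2$ preys on $1$. Use (C) with $(u_1,u_2,u_3,u_4)=(U/\ep,V,Z,Y)$, and give $c$ the sign of $a_{21}a_{32}\cdots a_{\ell,\ell-1}a_{1\ell}$. Make $5,\dots,\ell$ relays and replace $Y$ by $u_\ell$ in the equation for $U$.

In every case the remaining species obey $\tau\dot u_j=-u_j$.

Let $s_{ij}\in\{-1,0,1\}$ be the sign that $W$ prescribes for $a_{ij}$. We claim that there are $e_j\in\{-1,1\}$, with $e_j=1$ whenever $\varphi_j$ is exponential, such that each nonzero $e_ie_jb_{ij}$ has sign $s_{ij}$. The diagonal entries satisfy $b_{ii}\le0$. Put $e_1=1$ and choose $e_2,e_3,\dots$ successively to give the nonzero entries $b_{j,j-1}$ the correct signs. In Case (d) this gives $e_2=1$. The other nonzero off-diagonal entries are
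\[
\text{(a) } b_{12},b_{23};\qquad \text{(b) } b_{12},b_{2\ell};\qquad
\text{(c) } b_{12},b_{23},b_{31};\qquad \text{(d) } b_{12},b_{34},b_{1\ell}.
\]
Each closes a directed cycle, possibly of length two, with entries already treated. By construction the product around that cycle has the sign prescribed by $W$. Such products are unchanged by the factors $e_ie_j$, so the claim follows.

For small $\eta>0$, put $\kappa_j=1$ if $\varphi_j$ is exponential and $\kappa_j=e_j\eta$ otherwise. In \eqref{semi}, replace $b_{ij}$ by $b_{ij}^\eta=b_{ij}+\eta e_ie_js_{ij}$, and replace each linear $\varphi_j(u)$ by $(e^{\kappa_ju}-1)/\kappa_j$. In the variables $x_j=e^{\kappa_ju_j}$, the new system has the form \eqref{LV} with $a_{ij}=\kappa_ib_{ij}^\eta/\kappa_j$. It is thus a system on $W$.

In the variables $u_j$ it is a slow-fast system, smooth in $\eta$ up to $\eta=0$. At $\eta=\tau=0$ the fast equations have a unique equilibrium, all their eigenvalues equal $-1$, and the reduced system is the core. Fenichel's theorem \cite{Fenichel}, with $\mu$ and $\eta$ treated as slow variables, gives the required manifold for small $\eta$ and $\tau$.
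\end{proof}

\subsection{The singular limit of the core systems}

Each core has the form
\begin{equation}\label{gen}
\dot U=w(\xi)-dX,\qquad \dot\xi=f(\xi)+gX,\qquad X=e^{U/\ep},
\end{equation}
where $d\in\{0,1\}$, the functions $w,f$ are analytic and $g$ is a constant vector. These data may depend analytically on $\mu$. As $\ep\to0$, the motion is confined to $U\le0$ and consists of the following pieces.

A \emph{flight} is a solution of $\dot U=w$, $\dot\xi=f$ with $U=0$ at its endpoints and $U<0$ in between. We require $w>0$ at its final point, the \emph{landing}.

If $d=0$, a landing at $\xi$ is followed by an \emph{impact} $\xi\mapsto\xi+Jg$. Here $J$ is the first positive zero of
\begin{equation}\label{imp}
I(j)=\int_0^j w(\xi+tg)\,dt,
\end{equation}
and we require $w(\xi+Jg)<0$.

If $d=1$, a landing is followed by a \emph{contact}, during which $U=0$, $X=w>0$ and $\dot\xi=f+gw$. It ends at the first zero of $w$, where we require $\nabla w\cdot f<0$.

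An impact or contact followed by a flight defines a return map $\Pi$ on landing points. When $d=0$ we may instead take a flight followed by an impact, starting from a point with $w<0$. In both cases $w\ne0$ at the initial and final points. Near these points, the flight equations identify the level $U=0$ with the section $U=-\kappa$ for small $\kappa>0$.

\begin{lemm}\label{LS}
Suppose that $\Pi$ is defined, with the above requirements satisfied, on a compact set of points and parameters. For small fixed $\kappa$ and all small $\ep$, system \eqref{gen} has a first return map $\Pi_\ep$ on the corresponding part of $U=-\kappa$. It is an embedding, and $\Pi_\ep\to\Pi$ in $C^l$ as $\ep\to0$.
\end{lemm}

The proof is given in Appendix A.

\subsection{Computation of the return maps of (A) and (B)}

In the next two subsections $N$ is a large integer. The estimates for return maps are uniform when the rescaled variables range over bounded \emph{complex} sets. The maps are holomorphic there, so Cauchy's estimates turn uniform convergence into $C^l$ convergence on real compact sets.

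Cores (A) and (B) have the same flights:
\begin{equation}\label{fl}
\dot U=1+Y,\qquad \dot Y=-2\gamma Y-Z,\qquad \dot Z=Y.
\end{equation}

\begin{lemm}\label{LF}
Let $\sigma_N=2\pi N+O(1)$ and $\gamma\sigma_N=2\ln N+O(1)$. Consider the solution of \eqref{fl} with $U(0)=0$, $Y(0)=Y_0=O(1)$ and $Z(0)=\sigma=\sigma_N+O(1)$. Then $U$ has a zero $T=\sigma+O(1/N)$, holomorphic in the data, and
\begin{equation}\label{land}
Y(T)=-\sigma_Ne^{-\gamma\sigma_N}(\sin\sigma+o(1)),\qquad
Z(T)=\sigma_Ne^{-\gamma\sigma_N}(\cos\sigma+o(1)).
\end{equation}
For real data with $Y_0\le-1$, we have $U<0$ on $(0,T)$ and $\dot U(T)>0$.
\end{lemm}

\begin{proof}
With $\omega=\sqrt{1-\gamma^2}$, the solution is
\[
Z(t)=e^{-\gamma t}\Big(\sigma\cos\omega t+\frac{\gamma\sigma+Y_0}{\omega}\sin\omega t\Big),
\qquad U(t)=t+Z(t)-\sigma .
\]
For $|t-\sigma|\le1$ we have $\omega t=t+o(1)$, $e^{-\gamma t}=e^{-\gamma\sigma_N}(1+o(1))$ and $Z(t)=O(1/N)$. Rouch\'e's theorem gives a unique zero $T$ in this disc, and \eqref{land} follows.

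Now take real data with $Y_0\le-1$. On $[0,1]$ we have $Z\ge\sigma/2$ and $|Y|\le2\sigma$, so $\ddot U=\dot Y<0$. Since $\dot U(0)\le0$, it follows that $U<0$ on $(0,1]$.

For $t\ge1$ we have $U(t)\le t+Me^{-\gamma t}-\sigma$, where
\[
M=\big(\sigma^2+\omega^{-2}(\gamma\sigma+Y_0)^2\big)^{1/2}=\sigma+o(1).
\]
This upper bound is convex in $t$. It equals $1-\gamma\sigma+o(1)$ at $t=1$ and $-1+o(1)$ at $t=\sigma-1$. Hence $U<0$ on $[1,\sigma-1]$. Finally, $\dot U=1+o(1)$ for $t\ge\sigma-1$.
\end{proof}

\begin{lemm}\label{LAB}
Each of the cores (A) and (B) contains an analytic H\'enon-like family.
\end{lemm}

\begin{proof}
Fix $L>0$ and let $\theta$ be a bounded parameter. We show that in both cases suitable rescalings of $\Pi$ converge, as $N\to\infty$, to
\begin{equation}\label{sine}
(\eta_1,\eta_2)\mapsto\big(L\cos(\theta+\eta_1),\ L\sin(\theta+\eta_1)\big).
\end{equation}

\textbf{Core} (B). Put
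\[
\sigma_N=2\pi N-\pi/2+\theta,\qquad k=\sigma_N/2,\qquad
\gamma=\sigma_N^{-1}\ln(\sigma_N^2/L),
\]
and write a landing point as $(Y,Z)=(\eta_1,\eta_2)/\sigma_N$. Here $w=1+Y$ and $g=(-1,k)$, so \eqref{imp} gives $J=2(1+Y)$. The next flight starts with
\[
Y_0=-2-Y,\qquad \sigma=Z+2k(1+Y)=\sigma_N+\eta_1+O(1/N).
\]
Since $\sigma_N^2e^{-\gamma\sigma_N}=L$, Lemma \ref{LF} gives \eqref{sine} and verifies the requirements of Lemma \ref{LS}.

\textbf{Core} (A). Put $\sigma_N=2\pi N+\pi+\theta$. For $|\Lambda-\pi N|\le N$ define
\[
\nu=\frac{\ln\Lambda}{\sqrt{\pi^2+\ln^2\Lambda}},\qquad
\gamma=\frac1{\sigma_N}\ln\frac{\Lambda\sigma_N}{L},\qquad k=2\nu+2\gamma .
\]
On this disc $\sigma_N/k-1=\pi N+o(N)$. By Rouch\'e's theorem there is a unique $\Lambda$ in the disc with
\[
k(1+\Lambda)=\sigma_N.
\]
It is holomorphic in $\theta$ and real for real $\theta$. We fix this value. With $\beta=\sqrt{1-\nu^2}$ we then have
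\[
e^{\pi\nu/\beta}=\Lambda,\qquad \Lambda\sigma_Ne^{-\gamma\sigma_N}=L.
\]

Write a landing point as $(Y,Z)=(\eta_2,-\eta_1)/\Lambda$. During contact $X=1+Y$, so
\begin{equation}\label{con}
\dot Y=2\nu Y-(Z-k),\qquad \dot Z=Y.
\end{equation}
The eigenvalues are $\nu\pm i\beta$. In time $\pi/\beta$ the flow therefore multiplies $(Y,Z-k)$ by $-\Lambda$, which takes the landing point to $(-\eta_2,\sigma_N+\eta_1)$. From there to the line $Y=-1$ we have
\[
\frac{dZ}{dY}=\frac{Y}{2\nu Y-Z+k}=O(1/N).
\]
Thus the orbit meets $Y=-1$ at $Z=\sigma=\sigma_N+\eta_1+O(1/N)$.

For real data this point is the end of the contact. Indeed, $Y(0)=O(1/N)$ and $\dot Y(0)=2+o(1)$. So the solution of \eqref{con} has a zero of $Y$ at a time $t_0=O(1/N)$, and $Y>0$ on $(t_0,t_0+\pi/\beta)$. At the end of this interval $\dot Y=-(2+o(1))\Lambda$. Hence $Y$ then decreases to $-1$ within time $O(1/N)$, and reaches it with $\dot Y<0$. Lemma \ref{LF}, with $Y_0=-1$, again gives \eqref{sine} and the remaining requirements of Lemma \ref{LS}.

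Finally, in \eqref{sine} put $\theta=-L+2\mu/L$, $\theta+\eta_1=2x/L$ and $\eta_2=2y$. The map becomes
\[
(x,y)\mapsto\Big(\mu-\frac{L^2}2\Big(1-\cos\frac{2x}L\Big),\ \frac L2\sin\frac{2x}L\Big),
\]
which converges to $H_{\mu,0}$ as $L\to\infty$. Choose first $L$ large, then $N$ large, and then $\ep$ small by Lemma \ref{LS}.
\end{proof}

\subsection{Computation of the return map of (C)}

\begin{lemm}\label{LC}
For $c=c_*$ and for $c=-c_*$, core (C) contains an analytic H\'enon-like family.
\end{lemm}

\begin{proof}
Put $\zeta=Z+iY$, $\lambda=i-\gamma$, $q=c/(1+\lambda)$ and $c_\gamma=c/(1+\gamma^2)$. For complex data, each formula for $Z+iY$ is to be used together with the corresponding formula for $Z-iY$.

The flight starting from $U=0$, $e^V=P$ and $\zeta(0)=\zeta$ is given by $e^{V(t)}=Pe^{-t}$ and
\begin{align}
\zeta(t)&=(\zeta+qP)e^{\lambda t}-qPe^{-t},\label{z}\\
U(t)&=t-(1-c_\gamma)P(1-e^{-t})-\frac{\big[Z+\gamma Y\big]_0^t}{1+\gamma^2}.\label{u}
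\end{align}
The second formula follows from $\dot Z+\gamma\dot Y=ce^V-(1+\gamma^2)Y$. Let $T$ be the landing time, and mark values after the next impact by a prime. The impact changes only $V$. Thus $\zeta'=\zeta(T)$, and \eqref{imp} gives
\begin{equation}\label{P}
P'-Pe^{-T}=(1+Y')\big(T+\ln(P'/P)\big).
\end{equation}
The function $I$ in \eqref{imp} is strictly concave and tends to $-\infty$. Its positive zero is therefore unique, and $w<0$ there.

\emph{Step 1: an approximate fixed point.} Let $R(\gamma,T)=1-\lambda T/(1+\lambda)$. On the rectangle $[0,N^{-1/2}]\times[2\pi N,2\pi N+\pi]$ we have $\arg R=-3\pi/4+o(1)$ and $\ln|R|=\ln N+O(1)$. So
\[
(\gamma,T)\mapsto\big(T^{-1}\ln|R|,\ 2\pi N-\arg R\big)
\]
maps the rectangle into itself. By Brouwer's theorem it has a fixed point $(\gamma_0,T_0)$. There $\gamma_0>0$ and $Re^{\lambda_0T_0}=1$. Define
\[
Y_0=\frac{c_{\gamma_0}}{1-c_{\gamma_0}},\qquad Z_0=\gamma_0Y_0,\qquad
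\zeta_0=Z_0+iY_0,\qquad P_0=(1+Y_0)T_0 .
\]
Then $q_0P_0/\zeta_0=-\lambda_0T_0/(1+\lambda_0)$, and consequently
\begin{equation}\label{base}
(\zeta_0+q_0P_0)e^{\lambda_0T_0}=\zeta_0,\qquad
T_0=(1-c_{\gamma_0})P_0,\qquad
\lambda_0\zeta_0=-(1+\gamma_0^2)Y_0\in\R .
\end{equation}
As $N\to\infty$ we have $\gamma_0\to0$ and $\zeta_0\to iY_*$, where $Y_*=c/(1-c)$.

\emph{Step 2: rescaling.} Put $\rho=1/T_0$ and
\begin{gather*}
P=P_0+\rho h_1,\qquad Z=Z_0+\rho h_2,\qquad Y=Y_0+\rho^{3/2}h_3,\\
\gamma=\gamma_0+\rho^3\chi,\qquad T=T_0+\rho\tau,
\end{gather*}
with $h_1,h_2,h_3,\chi,\tau$ bounded. Terms containing $e^{-T}$ are smaller than every power of $\rho$. Since $\rho(\zeta_0+q_0P_0)\to c/((1+i)(1-c))$, equations \eqref{z} and \eqref{base} give
\[
\zeta'=\zeta_0+\rho\tau\lambda_0\zeta_0
+\rho^2\zeta_0\Big[(1-c)\Big(h_1+\frac{1+i}{c}h_2\Big)-\frac{\tau^2}2-\chi\Big]+o(\rho^2).
\]
The number $\lambda_0\zeta_0$ is real, so the term of order $\rho$ contributes only to $Z'$. We obtain
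\begin{equation}\label{zy}
h_2'=-Y_*\tau+o(1),\qquad
Y'-Y_0=\rho^2\Big[ch_1+h_2-Y_*\Big(\frac{\tau^2}2+\chi\Big)+o(1)\Big].
\end{equation}
In particular $h_3'=o(1)$. By \eqref{u}, the equation $U(T)=0$ reads $\tau=(1-c)h_1+h_2'-h_2+o(1)$, that is,
\begin{equation}\label{tau}
(1+Y_*)\tau=(1-c)h_1-h_2+o(1).
\end{equation}
For bounded $h_1'$ we have $\ln(P'/P)=O(\rho^2)$. Hence \eqref{P}, \eqref{zy} and \eqref{tau} give
\begin{equation}\label{h}
h_1'=(1+Y_*)\tau+\rho^{-2}(Y'-Y_0)+o(1)
=h_1-Y_*\Big(\frac{\tau^2}2+\chi\Big)+o(1).
\end{equation}
By Rouch\'e's theorem, \eqref{tau} and \eqref{h} do have bounded holomorphic solutions $\tau$ and $h_1'$, and these are real for real data.

For the limit map, use the coordinates $\tau_-=-h_2/Y_*$ and $\tau=(1-c)^2h_1+c\tau_-$. It becomes
\[
\tau'=(1+c)\tau-c\tau_--c(1-c)\Big(\frac{\tau^2}2+\chi\Big),\qquad
\tau_-'=\tau,\qquad h_3'=0 .
\]
Let $D=c(1-c)/2$, and substitute
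\[
x=D\tau-\frac{1+c}2,\qquad y=D\tau_--\frac{1+c}2,\qquad z=h_3,\qquad
\mu=-\frac{(1+c)^2}4-2D^2\chi .
\]
The limit map is then exactly $\widehat H_{\mu,c}$.

\emph{Step 3: there is no earlier landing.} Take real data, and recall that $|q|\le|c|\le1/100$. By \eqref{z}, $|\zeta(t)|\le3|c|P$. So on $[0,1]$ we have $\dot U\le1+3|c|P-P/e<0$. For $t\ge1$, equations \eqref{z} and \eqref{u} give
\[
U(t)\le t-(1-c_\gamma)P+\tfrac{11}{10}Pe^{-t}+|\zeta+qP|e^{-\gamma t}+|\zeta|.
\]
The right side is convex in $t$ and is less than $-P/2$ at $t=1$. By \eqref{base}, it equals $-1+2|Y_*|+o(1)<0$ at $t=T_0-1$. For $t\ge T_0-1$ we have $\dot U\ge1-|Y_*|-o(1)>0$. Thus $T$ is the first positive zero of $U$, and $w>0$ there.

The requirements of Lemma \ref{LS} are therefore satisfied. Choose $N$ large and then $\ep$ small.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{T1}}

\textbf{Class} (I). This is Volterra's argument; see \cite{HS}. On a predation tree there are $d_i>0$ with $d_ia_{ij}=-d_ja_{ji}$ for $i\ne j$. Suppose that a forward orbit stays in a compact subset of the open orthant. Any accumulation point $x^*$ of its time averages is a positive equilibrium, and
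\[
\frac d{dt}\sum_i d_i(x_i-x_i^*\ln x_i)=\sum_i d_ia_{ii}(x_i-x_i^*)^2 .
\]
The right side is negative away from $x^*$. Hence the orbit converges to $x^*$.

\textbf{Class} (II). After changing the signs of some of the variables $\ln x_i$, the system is cooperative and irreducible. Hirsch's theorem \cite{Hirsch} says that almost every point with a bounded forward orbit then has an $\omega$-limit set consisting of equilibria. A compact invariant set without equilibria thus cannot attract an open set.

\textbf{Class} (III). Number the species around the ring. After changing the signs of some of the variables $\ln x_i$, the Jacobian has positive entries next to the diagonal, negative entries in positions $(1,n)$ and $(n,1)$, and no other nonzero off-diagonal entries. For such systems, a compact $\omega$-limit set without equilibria is a periodic orbit \cite{Elkhader,WM}. This extension of the theorem of Mallet-Paret and Smith \cite{MPS} excludes strange attractors. \qed

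\subsection{Proof of Theorem \ref{T2}}

Take the core assigned to $W$ by Lemma \ref{LR}. By Lemma \ref{LAB} or Lemma \ref{LC}, it contains an analytic H\'enon-like family, with either required sign of $c$. This property persists under perturbations that are $C^l$-small on a compact set. Lemma \ref{LR} therefore gives an analytic family of systems on $W$ whose restriction to a locally invariant manifold is H\'enon-like.

By Lemma \ref{LH}, the restriction satisfies (1) and (2). The manifold attracts exponentially with asymptotic phase. So the stable limit cycles and strange attractors in it are stable limit cycles and strange attractors of the full system. They lie in the open orthant, because $x_j=e^{\kappa_ju_j}$ with $u_j$ bounded.

Finally, take one system from (1) and any $N$ of its stable limit cycles. They are hyperbolic, so they persist for all nearby systems on $W$. \qed

\subsection{Proof of Theorem \ref{T3}}

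Fix a H\'enon-like family of core (A), with coefficients $\ep$, $\gamma(\mu)$ and $k(\mu)$. It suffices to approximate it in $C^l$ on compact sets by families \eqref{Leslie3}.

The prey isocline of \eqref{Leslie} is the graph of
\[
G(x)=\frac rm\Big(1-\frac xK\Big)\Big(ax+b+\frac1x\Big).
\]
As $K\to\infty$, the function $G(Kt)/K$ converges to $(ra/m)t(1-t)$ in $C^2$ near $t=1/2$. Hence, for large $K$, the function $G$ has a nondegenerate maximum in $(0,K)$.

For $x_*$ near this maximum, put $h=G(x_*)/x_*$, $B=r(1-x_*/K)>0$ and $\omega=\sqrt{sB}$. For small $s$, the implicit function theorem gives $x_*$, analytic in $\mu$, such that $p(x_*)G'(x_*)=-2\gamma\omega$. In the variables $u=\ln(x/x_*)$ and $v=\ln(y/G(x_*))$, the first two equations of \eqref{Leslie3} are
\[
\dot u=-2\gamma\omega u-Bv-c_1z+O(u^2+v^2),\qquad
\dot v=s(u-v)+O(u^2+v^2).
\]
For small $\eta>0$, choose the positive coefficients
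\[
c_1=k\ep\eta,\qquad c_2=\frac{\omega}{\ep\eta x_*},\qquad c_0=c_2x_*+\frac\omega\ep .
\]
Substitute $u=-\eta Y$, $v=-\eta\sqrt{s/B}\,Z$ and $z=\omega X/\ep$, where $X=e^{U/\ep}$. In the time $\omega t$ the system becomes
\[
\dot U=1+Y-X+O(\eta),\quad
\dot Y=-2\gamma Y-Z+kX+O(\eta),\quad
\dot Z=Y-\sqrt{s/B}\,Z+O(\eta).
\]
For fixed $s$, the errors are $O(\eta)$ in $C^l$ on compact sets. Choose first $s$ and then $\eta$ small. The resulting family is H\'enon-like. \qed

\section{Discussion}

Corollary \ref{Cor} shows that a food web restricts the number of stable cycles in only one way. A predation tree has none, and every other web with a predation link admits infinitely many. Adding any one link to a predation tree is enough to pass from the first case to the second. No nonlinear functional response is needed. Theorem \ref{T3} shows that the model of \cite{DZS} also admits infinitely many stable cycles after one competitor is added.

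These results answer the questions of \cite{Coleman} and \cite{DZS} at the level of models. They do not show that such cycles occur in a real community. The parameters come from several successive limits, so the rates differ by many orders of magnitude, and the basins may be small. We also make no claim about orbits outside these basins.

Three problems are left open. The first is the maximal number of stable limit cycles on an odd ring. For three species it includes the competitive system studied in \cite{LTY}. The second is the classification of sign patterns with one-way interactions, where $a_{ij}\ne0=a_{ji}$. The third is the exact maximal number of limit cycles of the planar system \eqref{Leslie}, which our method does not address.

\section*{Appendix A. Proof of Lemma \ref{LS}}

Fix one real initial point and parameter value, and follow the corresponding limit motion. We divide it into pieces. For each piece we show that the transition map of \eqref{gen} is holomorphic on a complex neighborhood of the data that does not depend on $\ep$, and converges there uniformly to the limit transition map. Cauchy's estimates and compactness then give convergence in $C^l$. Below, $\delta>0$ is a fixed number much smaller than $\kappa$.

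\medskip\noindent\emph{Flights.} Where $\operatorname{Re}U$ is negative and bounded away from zero, $X\to0$ uniformly. These pieces are regular perturbations.

\medskip\noindent\emph{Impacts} ($d=0$). Take $S=U+\ep e^{U/\ep}\in[-\delta,\delta]$ as the independent variable. Then $X$ is a positive function of $S$ and $\ep$ alone, and
\[
\frac{d\xi}{dS}=\frac1{1+X}\,\frac fw+\frac X{1+X}\,\frac gw .
\]
As $\ep\to0$ we have $X\to0$ for $S<0$ and $X\to\infty$ for $S>0$. The two weights are bounded and converge in $L^1$. By Gronwall's inequality the holomorphic solutions converge uniformly. The limit follows the flight up to the landing point, and then moves in the direction $g$ until $I(j)=\delta$.

Next put $Q=\ep X$, which tends to $\delta$ at $S=\delta$. In the time $t/\ep$ the system is
\[
Q'=wQ,\qquad \xi'=gQ+\ep f,
\]
and this is regular in $\ep$. At $\ep=0$, the point $\xi$ continues in the direction $g$, with $Q=I(j)$. It returns transversally to the initial level of $Q$ in finite time, near $j=J$. The exit, from $S=\delta$ to $S=-\delta$, is treated like the entrance, now with $w<0$.

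\medskip\noindent\emph{Contacts} ($d=1$). We use three steps.

First, take $U\in[-\delta,\ep\ln\delta]$ as the independent variable. Then $d\xi/dU=(f+gX)/(w-X)$, where $0<X\le\delta$ and $X\to0$ for each $U<0$. The solutions converge uniformly to the flight up to the landing point.

Second, starting from $X=\delta$, use real time in the system
\[
\ep\dot X=X(w-X),\qquad \dot\xi=f+gX .
\]
For $w$ near a positive real number, $X=w$ is an exponentially stable equilibrium of the fast equation and attracts $X=\delta$. Apply Tikhonov's theorem (see \cite{Fenichel}) to the real and imaginary parts. It gives uniform convergence of $\xi$ to the contact motion, up to the fixed time just before the end of the contact at which the reference motion has $w=\delta$. At this time $w=w_1$ is close to $\delta$, $X=w_1+o(1)$ and $U=o(1)$.

Third, we pass through $w=0$. Introduce a real variable $\tau\in[0,2]$ by
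\[
\frac{dt}{d\tau}=q:=\frac{w_1}{-\nabla w\cdot(f+gX)},\qquad\text{so that}\qquad w=w_1(1-\tau).
\]
Recall that $\nabla w\cdot f<0$ at the end of the contact. Choose $\delta$, and then the complex neighborhood, small. As long as $|X|\le3|w_1|$, the point $\xi$ then stays within $O(\delta)$ of the end of the contact, and $|\arg q|$ and $|\arg w_1|$ are at most $1/100$. Write $X=Re^{i\alpha}$. Then
\begin{align*}
\ep\frac{d\ln R}{d\tau}&=\operatorname{Re}(qw)-|q|R\cos(\alpha+\arg q),\\
\ep\frac{d\alpha}{d\tau}&=\operatorname{Im}(qw)-|q|R\sin(\alpha+\arg q).
\end{align*}
These equations imply the following:
\begin{itemize}
\item[(i)] $|\alpha|$ decreases if $|\alpha|=\pi/4$ and $R\ge|w|/2$;
\item[(ii)] $R$ decreases if $|\alpha|\le\pi/4$ and $R=3|w_1|$;
\item[(iii)] for $\tau<1$, $R$ increases if $R\le|w|/2$;
\item[(iv)] for $\tau>1$, $R$ decreases if $|\alpha|\le\pi/4$ or $R\le|w|/2$.
\end{itemize}
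On $[0,1]$ the modulus $|w|$ decreases. By (i)--(iii), the inequalities $|\alpha|\le\pi/4$ and $|w|/2\le R\le3|w_1|$ hold throughout this interval. On $[1,2]$ the modulus $|w|$ increases. By (i), the inequality $|\alpha|\le\pi/4$ persists until $R\le|w|/2$. By (iv), the latter inequality persists once it holds. Thus $R$ decreases on all of $[1,2]$.

It follows that $|X|\le3|w_1|$ on $[0,2]$. The final values of $\xi$ and $U$ are therefore holomorphic in the data and bounded uniformly in $\ep$.

It remains to identify their limit for real data. For $\tau<1$, Tikhonov's theorem gives $X\to w$ and $U\to0$. Since $dU/d\tau=q(w-X)$ is bounded, $U\to0$ at $\tau=1$ as well. For $\tau>1$ we have $dU/d\tau\le qw<0$, and hence $X\to0$. By bounded convergence and Gronwall's inequality, the solution converges to the end of the contact followed by the start of the next flight. Real data form a uniqueness set for holomorphic functions. Vitali's theorem therefore gives uniform convergence on a smaller complex neighborhood. At $\tau=2$ the reference motion has $U<0$, so the next piece is a regular flight.

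\medskip
This proves $\Pi_\ep\to\Pi$ in $C^l$. For small $\kappa$, each limit motion crosses $U=-\kappa$ exactly once in each direction per return, and does so transversally. The convergence above shows that the same holds for small $\ep$. Hence $\Pi_\ep$ is the first return map for crossings in one fixed direction, and so it is an embedding. \qed

\begin{thebibliography}{99}\small

\bibitem{ACT} A. Arneodo, P. Coullet, C. Tresser, Occurrence of strange attractors in three-dimensional Volterra equations, Phys. Lett. A 79 (1980) 259--263.

\bibitem{BC} M. Benedicks, L. Carleson, The dynamics of the H\'enon map, Ann. of Math. 133 (1991) 73--169.

\bibitem{Coleman} C. S. Coleman, Hilbert's 16th problem: how many cycles?, in: Differential Equation Models, Springer, 1983, 279--297.

\bibitem{DZS} Y. Dai, Y. Zhao, B. Sang, Four limit cycles in a predator-prey system of Leslie type with generalized Holling type III functional response, arXiv:1806.04401.

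\bibitem{DH} B. Deng, G. Hines, Food chain chaos due to Shilnikov's orbit, Chaos 12 (2002) 533--538.

\bibitem{Elkhader} A. S. Elkhader, A result on a feedback system of ordinary differential equations, J. Dynam. Differential Equations 4 (1992) 399--418.

\bibitem{Fenichel} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979) 53--98.

\bibitem{Gilpin} M. E. Gilpin, Spiral chaos in a predator-prey model, Amer. Naturalist 113 (1979) 306--308.

\bibitem{Hirsch} M. W. Hirsch, Systems of differential equations that are competitive or cooperative II: convergence almost everywhere, SIAM J. Math. Anal. 16 (1985) 423--439.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh, M. Shub, Invariant Manifolds, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{HS} J. Hofbauer, K. Sigmund, Evolutionary Games and Population Dynamics, Cambridge University Press, 1998.

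\bibitem{Holmes} P. J. Holmes, The dynamics of repeated impacts with a sinusoidally vibrating table, J. Sound Vibration 84 (1982) 173--189.

\bibitem{KV} V. Kozlov, S. Vakulenko, On chaos in Lotka--Volterra systems: an analytical approach, Nonlinearity 26 (2013) 2299--2314.

\bibitem{LTY} F. Li, Y. Tian, P. Yu, Nine limit cycles in a three-dimensional competitive Lotka--Volterra system, arXiv:2611.41209.

\bibitem{MPS} J. Mallet-Paret, H. L. Smith, The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems, J. Dynam. Differential Equations 2 (1990) 367--421.

\bibitem{MV} L. Mora, M. Viana, Abundance of strange attractors, Acta Math. 171 (1993) 1--71.

\bibitem{Newhouse} S. E. Newhouse, The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms, Publ. Math. IH\'ES 50 (1979) 101--151.

\bibitem{OpenAI} OpenAI, Uniform bounds for planar polynomial limit cycles, preprint, September 2026, github.com/openai/math.

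\bibitem{Robinson} C. Robinson, Bifurcation to infinitely many sinks, Comm. Math. Phys. 90 (1983) 433--459.

\bibitem{Smale} S. Smale, On the differential equations of species in competition, J. Math. Biol. 3 (1976) 5--7.

\bibitem{ST} M. Susits, J. T\'oth, Rigorously proven chaos in chemical kinetics, arXiv:2402.18523.

\bibitem{TN} K. Tanabe, T. Namba, Omnivory creates chaos in simple food web models, Ecology 86 (2005) 3411--3414.

\bibitem{Viana} M. Viana, Strange attractors in higher dimensions, Bol. Soc. Brasil. Mat. 24 (1993) 13--62.

\bibitem{WY} Q. Wang, L.-S. Young, Strange attractors in periodically-kicked limit cycles and Hopf bifurcations, Comm. Math. Phys. 240 (2003) 509--529.

\bibitem{WM} E. Weiss, M. Margaliot, A generalization of linear positive systems with applications to nonlinear systems: invariant sets and the Poincar\'e--Bendixson property, Automatica 123 (2021) 109358.

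\end{thebibliography}
\end{document}
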